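\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\Va}{V_{\rm a}}
\newcommand{\Vb}{V_{\rm b}}

\title{The Spectrum of van Diejen's Hamiltonian vs.\ Sakai's Surface:\\ A Converse to $E_8$ Isospectrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of van Diejen's elliptic $BC_1$ Hamiltonian is known to be $W(E_8)$-invariant for couplings in a punctured ball in $\R^8$. We prove the converse for every irrational ratio of the imaginary period and the step: two such Hamiltonians with infinitely many eigenvalues in common have their couplings in the same $W(E_8)$-orbit. The proof identifies the eigenvalue asymptotics with the expansion of an exceptional curve on Sakai's surface, in coordinates supplied by the elliptic Painlev\'e Lax equation, and shows that this expansion determines the surface.

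\medskip\noindent
\emph{Key words:} Ruijsenaars--van Diejen Hamiltonian; inverse spectral problem; elliptic difference Painlev\'e equation; Torelli theorem
\end{abstract}

\section{Introduction}

The Weyl group of $E_8$ governs both van Diejen's 8-coupling difference operator~\cite{vD94} and Sakai's elliptic Painlev\'e equation~\cite{S01}. On the Painlev\'e side its role is geometric. The equation lives on a rational surface, and the Weyl group relates the different ways to describe one and the same surface. On the van Diejen side its role is spectral. Ruijsenaars~\cite{R15} turned the difference operator into a self-adjoint operator and proved that a generic $W(E_8)$-orbit of couplings yields 135 distinct operators with the same spectrum.

Noumi, Ruijsenaars and Yamada~\cite{NRY20} connected the two sides by showing that the Lax equation~\cite{Ra11,Y09,Y17} of Sakai's equation specializes to van Diejen's eigenvalue equation. They pointed out that a deeper explanation of the two Weyl group symmetries was lacking. If the symmetries are really the same, then the spectrum should determine the surface, and there should be no isospectralities besides those found by Ruijsenaars. In this article we prove both statements, for irrational ratios of the imaginary period and the step.

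We know of no earlier result on this inverse problem. The closest work concerns the direct problem. Rains~\cite{Ra16,Ra20} explained the Weyl group symmetry of the difference operators by means of noncommutative surfaces. Chen, Haghighat, Kim, Sperling and Wang~\cite{CHKSW21} obtained series for van Diejen's equation from E-string theory. Hatsuda, Sciarappa and Zakany~\cite{HSZ18} conjectured quantization conditions for the elliptic Ruijsenaars model that couple an operator to its modular partner, as our Theorem~\ref{Tquant} does.

To state the results we use a multiplicative notation. Let $r,a_+,a_->0$ and $\gamma=(\gamma_0,\dots,\gamma_7)\in\R^8$. \emph{Throughout, $a_+/a_-$ is irrational.} We put
\begin{gather*}
a=(a_++a_-)/2,\qquad p=e^{-2ra_+},\qquad q=e^{-2ra_-},\qquad s=q^{1/2},\\
u_\mu=e^{-2r\gamma_\mu},\qquad \kappa=pq\prod_{\mu=0}^7u_\mu^{1/2},\qquad
\theta(z)=\prod_{m\ge0}(1-zp^m)(1-p^{m+1}/z),
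\end{gather*}
so that $\theta(pz)=\theta(1/z)=-\theta(z)/z$. An elliptic function is a meromorphic function on $D=\C^*/p^{\Z}$. The letter $\omega$ denotes any of the half periods $\pm p^{k/2}$, $k\in\Z$. The position variable of~\cite{NRY20,R15} equals $({\rm i}/2r)\ln z$, and van Diejen's operator reads
\begin{gather}\label{Ap}
(A_+\psi)(z)=V(z)\psi(qz)+V(1/z)\psi(z/q)+\Vb(z)\psi(z),\\
V(z)=\frac{U(sz)}{\theta(z^2)\theta(qz^2)},\qquad U(z)=\prod_{\mu=0}^7\theta\big(p^{1/2}u_\mu z\big).\nonumber
\end{gather}
The function $\Vb(z)=\Vb(1/z)$ is elliptic, with at most simple poles at the points $s^{\pm1}\omega$ and no others. It is fixed up to an additive constant by the condition
\begin{gather}\label{res}
\Vb(z)+\kappa^kV(z)\ \text{ is regular at }\ z=\pm p^{k/2}/s,\qquad k\in\Z,
\end{gather}
cf.\ \cite[Section~3]{NRY20}. In the two theorems below the constant is that of~\cite{R15}. The modular partner $A_-$ is obtained by interchanging $a_+$ and $a_-$.

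Let $e_0,\dots,e_7$ be the standard basis of $\R^8$. We write $Q$ for the $E_8$ lattice, spanned by the vectors $e_\mu\pm e_{\mu'}$ and $\frac12\sum e_\mu$, and $W=\operatorname{Aut}Q$ for its Weyl group. Let $J\in W$ be the reflection in $\frac12\sum e_\mu$, and let $\Pi_r\subset\R^8$ be the polytope
\[
|\gamma_\mu|<a,\qquad |(J\gamma)_\mu|<a\qquad(\mu=0,\dots,7),\qquad -4a<\textstyle\sum_\mu\gamma_\mu<0 .
\]
We take the following facts from~\cite{R15}.
\begin{itemize}
\item[(R1)] For $\gamma\in\Pi_r$ the operators $A_\pm$ give rise to self-adjoint operators $\hat A_\pm(\gamma)$ with an orthonormal base of joint eigenfunctions $\psi_j=h_j/P$, $j\ge0$. Here $h_j$ and $P$ are holomorphic in $\C^*$ and invariant under $z\to1/z$, the function $P$ does not depend on $j$, and $A_\pm\psi_j=E_{j,\pm}\psi_j$. The $h_j$ are orthogonal for a bounded, almost everywhere positive weight on the unit circle.
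\item[(R2)] Every $\gamma$ with $0<\|\gamma\|<a$ is moved into $\Pi_r$ by an even number of sign changes. This defines $\hat A_\pm(\gamma)$, up to unitary equivalence, on the whole punctured ball, and there the spectra are $W$-invariant.
\end{itemize}

\begin{Theorem}\label{Tmain}
Let $0<\|\gamma\|,\|\gamma'\|<a$. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\gamma'\in W\gamma$;
\item[\rm(ii)] $\hat A_+(\gamma)$ and $\hat A_+(\gamma')$ have the same spectrum;
\item[\rm(iii)] $\hat A_+(\gamma)$ and $\hat A_+(\gamma')$ have infinitely many eigenvalues in common.
\end{itemize}
\end{Theorem}

No genericity of the couplings is assumed, and either of $a_\pm$ may be the larger one. The implication (i)$\Rightarrow$(ii) is (R2). We deduce (iii)$\Rightarrow$(i) from a result on all of $\Pi_r$, in which the elliptic curve is also unknown.

\begin{Theorem}\label{Tgen}
Consider two operators $\hat A_+$ as in {\rm(R1)}, with parameters $(r,a_+,a_-,\gamma)$ and $(r,a'_+,a_-,\gamma')$, where $a_+/a_-$ and $a'_+/a_-$ are irrational. If they have infinitely many eigenvalues in common, then $a'_+=a_+$, the Sakai surfaces $X_\gamma$ and $X_{\gamma'}$ defined in Section~{\rm\ref{S4}} are isomorphic, and
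\begin{gather}\label{rel}
\|\gamma'\|=\|\gamma\|,\qquad \gamma'\in(W\gamma+a_+Q)\cap(W\gamma+a_-Q).
\end{gather}
\end{Theorem}

In Section~\ref{S2} we attach to $A_+$ a formal plane curve, built from its Bloch multipliers at $E=\infty$. In Section~\ref{S3} we obtain the eigenvalue asymptotics to all orders and recover the curve from it. In Section~\ref{S4} we show that the multipliers of the unspecialized Lax equation are Arnol'd's linearizing coordinates on Sakai's surface, so that our curve is the germ of an exceptional curve. In Section~\ref{S5} we reconstruct the surface from this germ and prove both theorems. Section~\ref{S6} contains some further consequences.

\section{The Bloch multipliers}\label{S2}

By an orbit we mean a $q^{\Z}$-orbit in $D$. Since $a_+/a_-$ is irrational, orbits are infinite, and a meromorphic function invariant under $z\to pz$ and $z\to qz$ is constant. We call an elliptic function $\rho$ \emph{resolvable} if there are constants $\alpha$, $\beta$ and a meromorphic function $\chi$ on $\C^*$ such that
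\begin{gather}\label{resolv}
\rho(z)=\alpha+\chi(qz)-\chi(z),\qquad \chi(pz)=\chi(z)+\beta .
\end{gather}
The constants are unique. Indeed, for $\rho=0$ the function $z\chi'(z)$ is constant, hence zero. For power series with elliptic coefficients, resolvability and regularity are meant coefficientwise. Part~(a) of the next lemma is the orbit residue criterion, cf.~\cite{AB25,DHRS18}.

\begin{Lemma}\label{Lres}
{\rm(a)} $\rho$ is resolvable if and only if, for each $z_0\in D$, the sum $\sum_{m\in I}\rho(q^mz)$ is regular at $z_0$. Here $I\subset\Z$ is any finite interval containing all $m$ for which $q^mz_0$ is a pole.

{\rm(b)} Let $\rho(z;\lambda)$ be meromorphic in $z\in D$ and in $\lambda$, which varies over an open subset of $\C^*$. Assume that its poles lie on finitely many curves of the form $z=c$ or $z=c\lambda^{\pm1}$. If $\rho$ is resolvable for all but countably many $\lambda$, then it is resolvable for all $\lambda$. Moreover, $\alpha$ and $\beta$ are holomorphic in $\lambda$, and locally in $\lambda$ one can choose $\chi$ meromorphic in $(z,\lambda)$.
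\end{Lemma}

\begin{proof}
The condition in (a) is necessary by telescoping, since $\chi$ has finitely many poles modulo $p^{\Z}$. Conversely, choose points $z_i$ in distinct orbits and $M$ such that all poles are among the points $q^mz_i$, $0\le m\le M$. Let $\Omega_i$ be small discs around the $z_i$, and put $\sigma_m(z)=\sum_{l=0}^m\rho(q^lz)$. The function $L(z)=z\theta'(z)/\theta(z)$ has residue $1$ at $z=1$ and satisfies $L(pz)=L(z)-1$. Hence
\begin{gather}\label{chi}
\chi(z)=\sum_i\sum_{m=0}^{M-1}\oint_{\partial\Omega_i}\sigma_m(w)\,L\big(z/q^{m+1}w\big)\frac{{\rm d}w}{2\pi{\rm i}w},
\end{gather}
continued meromorphically from outside the translated discs, changes by a constant under $z\to pz$. Also, $\chi(q^{m+1}z)-\sigma_m(z)$ is regular in $\Omega_i$ for $0\le m<M$. If $\sigma_M$ is regular in each $\Omega_i$, then $\rho(z)-\chi(qz)+\chi(z)$ is elliptic without poles, hence constant.

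For (b), make these choices for the points of the polar curves over a given $\lambda_0$. For nearby $\lambda$ outside a countable set, two poles differ by a factor $q^m$ only if they do so identically in $\lambda$. For such $\lambda$, part (a) shows that $\sigma_M$ is holomorphic in $\Omega_i$. This extends to all $\lambda$ near $\lambda_0$ by Cauchy's formula, and then \eqref{chi} gives the assertion.
\end{proof}

Next, let $d(z)=1+O(t)$ and $\ell(z)=O(t)$ be power series in $t$, whose coefficients are elliptic with poles in a fixed finite set. There is a unique series $R=1+O(t)$ with elliptic coefficients such that
\begin{gather}\label{Ric}
R(z)=d(z)-\ell(z)/R(z/q).
\end{gather}
Write $d_m=d(q^mz)$, and likewise $\ell_m$, $R_m$. For a finite interval $I\subset\Z$, let $\Delta_I(z)$ be the tridiagonal determinant with diagonal entries $d_m$, $m\in I$, whose entries at $(m-1,m)$ and $(m,m-1)$ have product $\ell_m$.

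\begin{Lemma}\label{Lcont}
Suppose each orbit contains a point at which $\Delta_I$ is regular, for a sequence of intervals $I$ exhausting $\Z$. Then $\ln R$ is resolvable.
\end{Lemma}

\begin{proof}
Let $m_0=\min I$ and $I'=I\setminus\{m_0\}$. The products $R_{m_0}\cdots R_m$ obey the same three-term recurrence in $m$ as the determinants, whence
\[
\prod_{m\in I}R_m=\Delta_I\Big(1-\frac{\ell_{m_0}}{R_{m_0-1}}\frac{\Delta_{I'}}{\Delta_I}\Big).
\]
Modulo $t^K$, the continued fractions $R_{m_0-1}$ and $\Delta_{I'}/\Delta_I$ involve only $d_m$ and $\ell_m$ with $|m-m_0|\le K$. For large $I$ these are regular at the given point. We now take logarithms and apply Lemma~\ref{Lres}(a).
\end{proof}

For van Diejen's equation $A_+\psi=E\psi$, the ratio $V(z)\psi(qz)/E\psi(z)$ satisfies \eqref{Ric} with
\begin{gather}\label{dl}
t=\ep=1/E,\qquad d=1-\ep\Vb,\qquad \ell=\ep^2\Va,\qquad \Va(z)=V(1/z)V(z/q).
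\end{gather}

\begin{Proposition}\label{Pmult}
For the data \eqref{dl} the series $\ln R$ is resolvable. The resulting series $\alpha(\ep)$, $\beta(\ep)$ depend continuously on $\gamma$ and on the constant in $\Vb$. We have $\beta(\ep)=b\ep+O(\ep^2)$, where
\begin{gather}\label{b}
b=\frac{\Theta(\gamma)}{\theta(1/q)\prod_{m\ge1}(1-p^m)^{10}},\qquad
\Theta(\gamma)=\sum_{\nu\in Q}e^{-ra_+\|\nu\|^2-2r\langle\nu,\gamma\rangle}.
\end{gather}
In particular, $b\neq0$ for all $\gamma\in\R^8$.
\end{Proposition}

\begin{proof}
The poles lie in the eight orbits of the points $\omega$ and $\omega/s$. The function $\ell(z)=\ell(q/z)$ has at most simple poles at $\omega$ and $q\omega$, and at most a double pole at $s\omega$.

At $z=\omega$ we take $I=[-M,M]$. No term of $\Delta_I$ contains both $\ell_0$ and $\ell_1$, so the pole is at most simple. As $\Delta_I$ is invariant under $z\to\omega^2/z$, there is no pole.

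At $z=\omega/s$ we take $I=[-M,M+1]$. A double pole can only come from the factor $d_0d_1-\ell_1$. By \eqref{res} we have, near $z=\pm p^{k/2}/s$,
\[
\Vb(z)=-\kappa^kV(z)+O(1),\qquad \Vb(qz)=\Vb(1/qz)=-\kappa^{-k}V(1/qz)+O(1),
\]
so the double pole cancels. Invariance under $z\to\omega^2/qz$ excludes a simple pole. Thus Lemma~\ref{Lcont} applies, and continuity follows from \eqref{chi}.

The first coefficient of $\ln R$ is $-\Vb$. By \eqref{chi} and \eqref{res}, $-b$ is the sum of the residues of $\kappa^kV(z)\,{\rm d}z/z$ at $z=\pm p^{k/2}/s$, $k=0,1$. This gives
\[
b=\frac{U(1)+U(-1)+(\kappa/q)\big(U(p^{1/2})+U(-p^{1/2})\big)}{2\theta(1/q)\prod_{m\ge1}(1-p^m)^2}.
\]
Now insert $\theta(p^{1/2}z)\prod_{m\ge1}(1-p^m)=\sum_{n\in\Z}(-z)^np^{n^2/2}$. The first two terms yield the sum over the integral vectors of $Q$, and the last two yield the sum over the half-integral ones.
\end{proof}

We call the parametrized formal curve
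\begin{gather}\label{Bloch}
x_+(\ep)=\ep\, e^{-\alpha(\ep)},\qquad y_+(\ep)=e^{-\beta(\ep)}
\end{gather}
the \emph{Bloch curve} of $A_+$. Eliminating $\ep$, we write it as $y=\exp(-\phi_+(x))$, with $\phi_+(x)=b_+x+O(x^2)$ and $b_+=b$. Adding a constant to $\Vb$ only adds this constant to the parameter $1/\ep$. The same objects for $A_-$ are denoted by $x_-$, $y_-$, $\phi_-$, $b_-$, and likewise $\alpha_\pm$, $\beta_\pm$, $\chi_\pm$.

\section{The relation between the eigenvalues and the multipliers}\label{S3}

\begin{Theorem}\label{Tquant}
Let $\gamma\in\Pi_r$. Then $E_{j,\pm}\to+\infty$ as $j\to\infty$. Put $\ep_\pm=1/E_{j,\pm}$, and let $n$ be the integer nearest to $\ln|\ep_+|/\ln q$. Then $\ep_+/q^n\to1$, $\ep_-/p^n\to1$, and
\begin{gather}\label{quant}
x_+(\ep_+)\sim q^n\,y_-(\ep_-),\qquad x_-(\ep_-)\sim p^n\,y_+(\ep_+).
\end{gather}
This means that for every $K$ the two relations hold with relative error $O(\ep_+^K+\ep_-^K)$ when $\alpha_\pm$ and $\beta_\pm$ are truncated at order $K$.
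\end{Theorem}

\begin{proof}
We suppress $j$ and write $E=E_+$.

\emph{Growth of the eigenfunctions.} Let $M(\varrho)=\max_{|z|=\varrho}|h(z)|$. Then $\ln M$ is an even convex function of $\ln\varrho$, so $M(\varrho/q)\le M(\varrho)$ for $\varrho\le s$. With $V^\flat(z)=V(z)P(z)/P(qz)$ we have
\[
V^\flat(z)h(qz)+V^\flat(1/z)h(z/q)=(E-\Vb(z))h(z).
\]
Fix $\varrho_0<s$ such that the circles of radii $\varrho=q^m\varrho_0$, $m\ge0$, avoid the zeros of $V^\flat$ and the poles of all coefficients. For these radii there are constants $C_\varrho$, independent of $j$, such that
\begin{gather}\label{M}
M(q\varrho)\le C_\varrho(1+|E|)M(\varrho),\qquad (|E|-C_\varrho)M(\varrho)\le C_\varrho M(q\varrho).
\end{gather}
Suppose $E$ were bounded along a subsequence. By the first inequality and Montel's theorem, a further subsequence of $h/M(\varrho_0)$ would converge locally uniformly in $\C^*$ to a nonzero function. This contradicts orthogonality. Hence $|E|\to\infty$.

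By \eqref{M}, the mean slope of $\ln(\varrho^nM(\varrho))$ as a function of $\ln\varrho$ is bounded in $j$ on each interval $[q^{m+1}\varrho_0,q^m\varrho_0]$. By convexity, the slope itself is bounded on compact subsets of $(0,q\varrho_0)$. Suitable multiples of the functions $z^nh(z)$ therefore form a locally bounded family in the punctured disc $0<|z|<q\varrho_0$, and none of its limit functions vanishes identically.

\emph{The leading term.} Let $\Gamma$ be the elliptic gamma function. It is symmetric in $p$ and $q$ and satisfies $\Gamma(qz)=\theta(z)\Gamma(z)$. The function
\[
c(z)=\Gamma(z^2)\Big/\prod_{\mu=0}^7\Gamma\big((pq)^{1/2}u_\mu z\big)
\]
obeys $V(z)c(qz)=c(z)$. Hence $g=z^n\psi/c$ satisfies
\begin{gather}\label{geq}
g(qz)+q^{2n}\Va(z)g(z/q)=q^n(E-\Vb(z))g(z),
\end{gather}
as well as the partner equation with $p\leftrightarrow q$ and $E\to E_-$. Normalize as above and pass to a convergent subsequence. The limit $g_\infty\neq0$ is meromorphic, and the two equations show that $q^nE_+$ and $p^nE_-$ converge to the constants $g_\infty(qz)/g_\infty(z)$ and $g_\infty(pz)/g_\infty(z)$. Thus $zg'_\infty/g_\infty$ is invariant under both shifts, and $g_\infty$ is a multiple of $z^m$ with $m\in\Z$. The choice of $n$ gives $s\le|q^nE|\le1/s$, so $m=0$.

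Consequently $q^nE_+\to1$ and $p^nE_-\to1$ along the whole sequence. After rescaling, $g\to1$ locally uniformly in the punctured disc, away from the zeros and poles of $Pc$.

\emph{All orders.} Fix $K$ and put $\delta=\ep_+^K+\ep_-^K$. In the rest of the proof all series are truncated at order $K$. By \eqref{geq}, the ratio $g(qz)/q^nEg(z)$ solves \eqref{Ric}, \eqref{dl}, and it tends to $1$. Iterating \eqref{Ric} $K$ times shows that it equals $R(z)+O(\delta)$. The same holds for the partner equation. With the principal logarithm, put
\[
\eta(z)=\ln g(z)-\chi_+(z;\ep_+)-\chi_-(z;\ep_-).
\]
Then \eqref{resolv} gives
\begin{gather}
\eta(qz)-\eta(z)=k_++O(\delta),\qquad k_+=\ln(q^nE_+)+\alpha_+(\ep_+)-\beta_-(\ep_-),\label{eta1}\\
\eta(pz)-\eta(z)=k_-+O(\delta),\qquad k_-=\ln(p^nE_-)+\alpha_-(\ep_-)-\beta_+(\ep_+).\label{eta2}
\end{gather}
These estimates are uniform on compact subsets of $\Omega\setminus Z$, where $\Omega$ is a smaller punctured disc and $Z$ is a closed discrete subset of $\C^*$, both independent of $j$. On each such compact set, $\eta$ is holomorphic for large $j$. We must show $k_\pm=O(\delta)$.

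For $z_0\in\Omega$ let $\operatorname{res}(z_0)$ be the integral of $\eta(z)\,{\rm d}z/2\pi{\rm i}z$ over a sufficiently small fixed circle around $z_0$. Integration of \eqref{eta1} and \eqref{eta2} over this circle kills the constants, so
\[
\operatorname{res}(qz_0)=\operatorname{res}(z_0)+O(\delta),\qquad \operatorname{res}(pz_0)=\operatorname{res}(z_0)+O(\delta).
\]
The set $p^{\Z}q^{\Z}z_0$ is dense in a ray, so it contains a point $z_1\in\Omega\setminus Z$. There $\operatorname{res}(z_1)=0$ for large $j$. Finitely many multiplications by $p$ and $q$ take $z_0$ and $z_1$ to a common point. Hence $\operatorname{res}(z_0)=O(\delta)$ for every $z_0\in\Omega$.

Finally, average \eqref{eta1} over a circle $|z|=\varrho$ of generic small radius. The left side becomes minus the sum of $\operatorname{res}(z_0)$ over the finitely many $z_0\in Z$ with $q\varrho<|z_0|<\varrho$. Thus $k_+=O(\delta)$, and in the same way $k_-=O(\delta)$.
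\end{proof}

For any $\gamma\in\R^8$, the equations
\begin{gather}\label{formal}
x_+(\ep_+)=\xi_+\,y_-(\ep_-),\qquad x_-(\ep_-)=\xi_-\,y_+(\ep_+)
\end{gather}
have a unique solution in formal power series in $\xi_\pm$ without constant term. We write $\ep_+=\xi_+\cE(\xi_+,\xi_-)$. Then $\cE(0,\xi_-)=1-b_-\xi_-+O(\xi_-^2)$. Successive substitution in \eqref{quant} gives the asymptotic expansion
\begin{gather}\label{asym}
1/E_{j,+}\sim q^n\,\cE(q^n,p^n),\qquad j\to\infty .
\end{gather}

\begin{Proposition}\label{Phear}
Under the assumptions of Theorem~{\rm\ref{Tgen}} we have $a'_+=a_+$, and the two operators have the same series $x_+$, $y_+$ and $\phi_-$.
\end{Proposition}

\begin{proof}
The common eigenvalues are unbounded, and each of them has the same $n$ for both operators. The numbers $q^kp^l$, $k,l\ge0$, are distinct and accumulate only at $0$. So an expansion $\sum c_{kl}(q^kp^l)^n$, valid along an unbounded set of $n$, determines the bases with nonzero coefficient and these coefficients. Since $b_-\ne0$, the largest such base that is not a power of $q$ is $p$. Hence the operators have the same $p$ and the same series $\cE$.

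By \eqref{formal}, $\xi_+\cE(\xi_+,0)$ is the inverse series of $x_+$. So $\cE$ determines $x_+$, and with it the series
\[
\Lambda(\xi_+,\xi_-)=\ln\big(\xi_+/x_+(\xi_+\cE)\big)=\phi_-\big(\xi_-\,y_+(\xi_+\cE)\big).
\]
Now $\Lambda(0,\xi_-)=\phi_-(\xi_-)$, while the coefficient of $\xi_-$ in $\Lambda$ is $b_-y_+(\xi_+\cE(\xi_+,0))$. As $b_-\neq0$, this determines $y_+$.
\end{proof}

\section{The relation between the multipliers and Sakai's surface}\label{S4}

We first recall some classical geometry, cf.\ \cite[Chapter~8]{Do12} and~\cite{S01}. A divisor class on $D$ is determined by its degree and by the product of its points in $\C^*/p^{\Z}$, which we call its \emph{value}. Embed $D$ in $\bP^2$ as a cubic and blow up eight successive points of it. The resulting surface $Y$ is a weak del Pezzo surface of degree one, with anticanonical curve $D$. It is the minimal resolution of $\operatorname{Proj}\bigoplus_jH^0(Y,\cO(jD))$, and
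\begin{gather}\label{RR}
\dim H^0(Y,\cO(jD))=1+j(j+1)/2,\qquad j\ge0.
\end{gather}
The lattice $D^\perp\subset\operatorname{Pic}Y$, with the sign of its form reversed, is isometric to $Q$. Such an isometry is called a marking, and we fix one in terms of the blow-up basis. There is a unique choice of the embedding and the eight points for which the restrictions to $D$ of the classes $D$ and $\nu\in Q$ have the values
\begin{gather}\label{period}
D\mapsto 1/q,\qquad \nu\mapsto e^{-2r\langle\nu,\gamma\rangle}.
\end{gather}
We denote this surface by $Y_\gamma$. \emph{Sakai's surface} $X_\gamma$ is its blow-up at $1\in D$. We write $S$ for the exceptional curve, and again $D$ for the strict transform. These surfaces form a smooth projective family over $\gamma\in\C^8$. The curve $S\setminus D$ is an affine line.

We call $\gamma\in\R^8$ \emph{generic} if $\langle\nu,\gamma\rangle\notin\mathbb Qa_++\mathbb Qa_-$ for all nonzero $\nu\in Q$. A marked pair $(Y,D)$ with the values \eqref{period} on $Q$ then has no $(-2)$-curves, so every marking comes from a blow-down to $\bP^2$. Hence it is isomorphic to $Y_\gamma$, by a map that preserves the marking and translates $D$.

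The normal bundle $\cN$ of $D$ in $X_\gamma$ has degree zero and value $1/q$. Its total space is
\begin{gather}\label{model}
(\C\times\C^*)\big/\big((x,y)\sim(x/q,py)\big).
\end{gather}
A \emph{linear chart} is an isomorphism from the formal neighbourhood $\hat X_\gamma$ of $D$ to that of the curve $x=0$ in \eqref{model}, inducing a translation on $D$. The following is the formal part of a theorem of Arnol'd~\cite{Ar76}.

\begin{Lemma}\label{LArn}
Linear charts exist, are unique up to $(x,y)\to(c_1x,c_2y)$, and can locally be chosen holomorphic in $\gamma$.
\end{Lemma}

\begin{proof}
Cover $D$ by local coordinates $(x_i,y_i)$ whose transitions agree with \eqref{model} to leading order. If the logarithms of the discrepancies vanish to order $k\ge1$, their leading terms are two cocycles with values in $\cN^{-k}$. Since $\cN$ has infinite order, $H^0(D,\cN^{-k})=H^1(D,\cN^{-k})=0$. So there is a unique correction removing them, and it is linear in the cocycles.
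\end{proof}

We now show that the Lax equation provides a linear chart. (Multipliers of formal solutions of elliptic difference equations were used as monodromy data by Krichever~\cite{Kr04}.) For the rest of this section we fix a generic $\tilde\gamma$ and put
\[
\gamma^{(\mu)}=\tilde\gamma-a_-e_\mu,\qquad\mu=0,\dots,7.
\]
The symbols $\tilde u_\mu$, $\tilde U$, $\tilde V$, $\tilde V_{\rm a}$ refer to $\tilde\gamma$, whereas $\kappa$ is the constant shared by the vectors $\gamma^{(\mu)}$. Let $\cF$ and $\cG$ be the two-dimensional spaces of holomorphic functions on $\C^*$ with
\[
F(pz)=F(z)/pz^2,\qquad G(pz)=G(z)/p\kappa z^2 .
\]
Every $F\in\cF$ satisfies $F(1/z)=F(z)$. Since $\kappa\notin p^{\Z}$, we can embed $D$ in $\bP\cF\times\bP\cG$ as a curve of bidegree $(2,2)$, by sending $\lambda$ to the pair $(F,G)$ vanishing at $\lambda$. Let $X$ be the blow-up at the eight zeros $p^{1/2}/\tilde u_\mu$ of $\tilde U$. Let $S_\mu$ be the strict transform of the line $F={\rm const}$ through the $\mu$th point. It is an exceptional curve, and it meets $D$ at $\lambda_\mu=p^{1/2}\tilde u_\mu$.

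Denote the classes of the two rulings and the eight blow-ups by $\mathsf f$, $\mathsf g$, $\mathsf e_i$. Their values are $1$, $1/\kappa$ and $p^{1/2}/\tilde u_i$, so $D=2\mathsf f+2\mathsf g-\sum\mathsf e_i$ has the value $1/q$. The assignment
\[
e_i\mapsto\tfrac12\mathsf f-\mathsf e_i+\delta_{i\mu}D
\]
identifies $Q$ with $\{D,S_\mu\}^\perp$ and sends $\frac12\sum e_i$ to $\mathsf f-\mathsf g+D$. The values on $Q$ are those of \eqref{period} for $\gamma^{(\mu)}$. Therefore
\begin{gather}\label{ident}
(X,S_\mu)\cong(X_{\gamma^{(\mu)}},S),
\end{gather}
by an isomorphism that translates $D$.

Up to a gauge transformation and a change of variable, the Lax equation of~\cite{NRY20,Y17} is
\begin{gather}\label{Lax}
C(z)\psi(qz)+C(1/z)\psi(z/q)+B(z)\psi(z)=0,
\end{gather}
where
\begin{gather*}
C(z)=\frac{\tilde V(z)}{F(sz)},\qquad T(z)=C(z)\frac{G(1/sz)}{G(sz)},\qquad
B(z)=-T(z)-T(1/z)+\frac{\overline F(z)}{G(sz)G(s/z)} .
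\end{gather*}
We derive all properties of \eqref{Lax} that we need. Each summand of $B(z)=B(1/z)$ is multiplied by $pz^2$ under $z\to pz$. The function $\overline F\in\cF$ is chosen so that $B$ has no poles at the zeros of $G(sz)$. For general $(F,G)$ this says that at both zeros $w$ of $G$,
\[
F(w)\overline F(w/s)\theta(w^2)\theta(w^2/q)=\tilde U(w)G(1/w)G(q/w).
\]
Complete $G$ to a basis $G,G^*$ of $\cG$. Then $G(w)G^*(w')-G^*(w)G(w')$ is a nonzero multiple of $w\theta(w'/w)\theta(p\kappa ww')$. Taking $w'=1/w$ and $w'=q/w$, we can rewrite the condition as
\begin{gather}\label{interp}
w^2G^*(w)^2F(w)\overline F(w/s)\equiv c_0\,\tilde U(w)\quad\bmod G(w),
\end{gather}
where $c_0\ne0$ is holomorphic in $(G,G^*)$. Since $q\kappa\notin p^{\Z}$, a function $\overline F(w/s)$ can be prescribed uniquely modulo $G(w)$. Thus \eqref{interp} defines $\overline F$ holomorphically wherever $F$ and $G$ have no common zero. We always use local holomorphic representatives $F$, $G$, $G^*$, and we put
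\[
N_\lambda(z)=\theta(\lambda z/s)\theta(\lambda/sz).
\]

\begin{Lemma}\label{LB}
{\rm(a)} $B(z)F(sz)F(z/s)\theta(qz^2)\theta(q/z^2)$ is holomorphic on $\C^*\times(X\setminus D)$ and has a simple pole along $D$. If $t$ is a local equation of $D$, then at $\lambda\in D$ the function $tB$ is a nonzero multiple of $1/N_\lambda$.

{\rm(b)} Let $F$ have zeros $\lambda^{\pm1}$ with $\lambda^2\notin p^{\Z}q^{\Z}$. Then $B+\kappa^kC$ is regular at $\pm p^{k/2}/s$, and $B(z)B(qz)-C(z)C(1/qz)$ has at most simple poles at $\lambda^{\pm1}/s$.
\end{Lemma}

\begin{proof}
Let $(F,G)$ be general. The poles of $B$ at the points $\omega$ cancel by symmetry, so the product in (a) is holomorphic in $z$. It lies in a fixed finite-dimensional space of theta functions. For (a) it therefore suffices to study $\overline F$ near the points $\lambda$ of the curve $D\subset\bP\cF\times\bP\cG$.

Suppose $G$ has distinct zeros $w_1=\lambda$ and $w_2$ there. Nearby, $w_1$ and $F(w_1)$ are local coordinates and $F(w_2)\neq0$. By \eqref{interp}, $\overline F(w_2/s)$ is holomorphic, and $\overline F(w_1/s)$ is a unit times $\tilde U(w_1)/F(w_1)$. On $X$ this ratio has a simple pole along $D$, no other pole, and no zero on $D$, also when $\lambda$ is one of the eight points. So on $D$ the function $t\overline F$ is nonzero and vanishes at $w_2/s$.

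Suppose instead that $w_1=w_2=\lambda$. Then $\tilde U(\lambda)\neq0$ by genericity, and $\lambda$ is a simple zero of $F$. The resultant $t=F(w_1)F(w_2)$ is a local equation of $D$, and $t/F(w)\equiv F(w_1)+F(w_2)-F(w)$ modulo $G$. At our point this equals $-F(w)$, so the same conclusion holds. In both cases $tB=t\overline F(z)/G(sz)G(s/z)$ on $D$, and cancelling the zeros $(w_2/s)^{\pm1}$ proves (a).

By continuity it suffices to check (b) for general $(F,G)$. The first claim follows from $G(1/w)/G(w)=\kappa^k$ at $w=\pm p^{k/2}$. Near $z=\lambda/s$ we have
\[
B(z)=-C(z)\frac{G(1/\lambda)}{G(\lambda)}+O(1),\qquad B(qz)=-C(1/qz)\frac{G(\lambda)}{G(1/\lambda)}+O(1),
\]
and likewise with $\lambda\to1/\lambda$. This gives the second claim.
\end{proof}

\begin{Proposition}\label{PLax}
There is a linear chart on $X$ in which, for every $\mu$, the curve $S_\mu$ is given by
\[
x=x_+(\gamma^{(\mu)};\ep),\qquad y=p^{1/2}\tilde u_\mu\, y_+(\gamma^{(\mu)};\ep),
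\]
with $1/\ep$ an affine coordinate on $S_\mu\setminus D$.
\end{Proposition}

\begin{proof}
In terms of $\Phi(z)=\tilde V(z)\psi(qz)/\psi(z)$, the equation \eqref{Lax} reads
\[
\Phi(z)=-F(sz)B(z)-\frac{F(sz)}{F(z/s)}\frac{\tilde V_{\rm a}(z)}{\Phi(z/q)} .
\]
This does not depend on the scaling of $F$ and $G$. By Lemma~\ref{LB}(a) it has a unique formal solution with a simple pole along $D$. Take local coordinates $(\lambda,t)$ on $X$ such that $D=\{t=0\}$ and $\lambda$ restricts to the multiplicative coordinate of $D$. After multiplying $t$ by a unit, we have
\begin{gather}\label{Phi}
\Phi(z)=\frac1t\,\frac{\theta(\lambda sz)}{\theta(\lambda z/s)}\,R(z),\qquad R=1+O(t).
\end{gather}
The coefficients of $R$ are elliptic in $z$, and each has its poles on finitely many of the curves $z=s^m\omega$, $z=s^m\lambda^{\pm1}$. We claim that $\ln R$ is resolvable. With $\alpha$, $\beta$ its constants, our chart will be
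\begin{gather}\label{chart}
x=t\,e^{-\alpha},\qquad y=\lambda\,e^{-\beta}.
\end{gather}

Near a point with $\lambda^2\notin p^{\Z}$ we may take $\lambda$ to be a zero of $F$, with $F(z)=\theta(\lambda z)\theta(\lambda/z)$. Then $R$ solves \eqref{Ric} for
\begin{gather}\label{dlLax}
d=-tN_\lambda B,\qquad \ell(z)=t^2N_\lambda(z)N_\lambda(z/q)C(1/z)C(z/q).
\end{gather}
Let $\lambda^2\notin p^{\Z}q^{\Z}$. On the orbits of $\omega$ and $\omega/s$ the proof of Proposition~\ref{Pmult} applies, with $N_\lambda C$ and $N_\lambda B$ in place of $V$ and $\Vb-E$. For the two remaining orbits, write $\Delta_I$ as $\prod_{m\in I}(-tN_\lambda(q^mz))$ times the determinant formed from $B(z)$ and $C(1/z)C(z/q)$. At $\lambda^{\pm1}/s$ the latter has at most a simple pole by Lemma~\ref{LB}(b), and for large $I$ the product vanishes. So Lemma~\ref{Lcont} applies. Lemma~\ref{Lres}(b) now proves the claim in these coordinates, with $\alpha$, $\beta$ holomorphic in $\lambda$.

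Let $(\lambda_*,t_*)$ be other coordinates satisfying \eqref{Phi}, with $\lambda_*=\lambda$ on $D$. Then
\[
\ln R-\ln R_*=\ln(t/t_*)+\chi_0(qz)-\chi_0(z),\qquad \chi_0(z)=\ln\frac{\theta(\lambda_*z/s)}{\theta(\lambda z/s)},
\]
and $\chi_0(pz)-\chi_0(z)=\ln(\lambda/\lambda_*)$. Hence the claim and the functions \eqref{chart} do not depend on the coordinates. A second use of Lemma~\ref{Lres}(b) extends them over the four points with $\lambda^2\in p^{\Z}$. Finally, replacing $\lambda$ by $p\lambda$ in \eqref{Phi} replaces $t$ by $t/q$ and leaves $R$ unchanged. Thus \eqref{chart} is a linear chart.

The restriction to $S_\mu$ is the specialization of~\cite{NRY20}. Here $F(z)=\theta(\lambda_\mu z)\theta(\lambda_\mu/z)$, so $N_{\lambda_\mu}C=V(\gamma^{(\mu)};z)$. Since $\tilde U(1/\lambda_\mu)=0$, the function $N_{\lambda_\mu}B$ has poles only at the points $s^{\pm1}\omega$. By Lemma~\ref{LB}(b) and \eqref{res}, it equals $\Vb(\gamma^{(\mu)};z)-E$, with $E$ independent of $z$. By Lemma~\ref{LB}(a), $E$ is holomorphic on $S_\mu\setminus D$ and has a simple pole at $S_\mu\cap D$, so it is an affine coordinate. We can choose $t=1/E$ on $S_\mu$, and then \eqref{dlLax} becomes \eqref{dl}.
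\end{proof}

\section{The reconstruction of the surface and the couplings}\label{S5}

By Lemma~\ref{LArn}, the formal neighbourhood of $D$ alone carries no information about $\gamma$. The next theorem shows that the germ of $S$ restores the whole surface.

\begin{Theorem}\label{TTor}
Let $\varphi\colon\hat X_\gamma\to\hat X_{\gamma'}$ be an isomorphism that is the identity on $D$. Assume that it maps the germ of $S$ to the germ of $S'$, and that it pulls back an affine coordinate of $S'\setminus D$ to an affine coordinate of $S\setminus D$. Then $\varphi$ is induced by an isomorphism $Y_\gamma\to Y_{\gamma'}$, and $\gamma'\in W\gamma+a_+Q$.
\end{Theorem}

\begin{proof}
Let $\Omega$ be a 2-form on $Y_\gamma$ with divisor $-D$, and let $\zeta\in H^0(Y_\gamma,\cO(D))$ be a nonconstant function. The base point of the anticanonical pencil is $1/q\neq1$. So $w=1/\zeta$ is a local equation of $D$ at the point $1$, and there is a second coordinate $\sigma$, vanishing at this point, with $\Omega={\rm d}\sigma\wedge{\rm d}w/w$. On $X_\gamma$ we have coordinates $\sigma$ and $t=w/\sigma$, in which
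\[
S=\{\sigma=0\},\qquad \Omega={\rm d}\sigma\wedge\frac{{\rm d}t}t,\qquad \zeta\Omega=\frac{{\rm d}\sigma}\sigma\wedge\frac{{\rm d}t}{t^2}.
\]
Thus the residue of $\zeta\Omega$ along $S$ is the differential of the affine coordinate $-1/t$.

Since $H^0(D,\cN^k)=0$ for $k\ne0$, we have $H^0(\hat X_\gamma,\cO(D))=\C$. Make the same choices on $Y_{\gamma'}$. The ratio $\varphi^*\Omega'/\Omega$ is constant, and we normalize it to $1$. By assumption we can rescale $\zeta'$ so that $\varphi^*(\zeta'\Omega')$ and $\zeta\Omega$ have the same residue along $S$. Then $\varphi^*\zeta'-\zeta$ has no pole along $S$, so it is constant. Adding a constant to $\zeta'$, we obtain $\varphi^*\zeta'=\zeta$.

Choose $w'$ and $\sigma'$ for this $\zeta'$. Then $\varphi^*w'=w$ and ${\rm d}(\varphi^*\sigma'-\sigma)\wedge{\rm d}w=0$. Write $\varphi^*\sigma'-\sigma=\sum c_{ik}\sigma^it^k$. Since $w=\sigma t$, the last equation says $(i-k)c_{ik}=0$. Hence $\varphi$ has the form $(\sigma,w)\mapsto(\sigma+f(w),w)$, with $f$ a formal series and $f(0)=0$. It follows that $\varphi$ descends to an isomorphism $\hat Y_\gamma\to\hat Y_{\gamma'}$ of the formal neighbourhoods of $D$ in the blown-down surfaces.

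In $Y_\gamma$ the normal bundle of $D$ has degree one. Filtering by the order along $D$ gives
\[
\dim H^0(\hat Y_\gamma,\cO(jD))\le1+1+2+\dots+j .
\]
By \eqref{RR}, every formal section therefore comes from a unique global one. So $\varphi$ induces an isomorphism of the anticanonical rings, hence of the anticanonical models and of their minimal resolutions.

This isomorphism acts on $Q$ by an element $\tau\in W$ and is the identity on $D$. By \eqref{period}, $\langle\nu,\gamma'-\tau\gamma\rangle\in a_+\Z$ for all $\nu\in Q$. As $Q$ is unimodular, $\gamma'-\tau\gamma\in a_+Q$.
\end{proof}

We can now remove the genericity assumption in Proposition~\ref{PLax}.

\begin{Theorem}\label{Tgerm}
For every $\gamma\in\R^8$ there is a unique linear chart on $X_\gamma$ in which $S$ is the curve
\begin{gather}\label{norm}
x=x_+(\gamma;\ep),\qquad y=e^{r\|\gamma\|^2/a_-}\,y_+(\gamma;\ep).
\end{gather}
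The function $1/\ep$ is an affine coordinate on $S\setminus D$, and the chart is continuous in $\gamma$.
\end{Theorem}

\begin{proof}
Uniqueness follows from Lemma~\ref{LArn} and $b_+\neq0$. Choose locally a continuous family of linear charts that are the identity on $D$. On $S$ there is a unique parameter $\ep$ such that $1/\ep$ is affine and $x=\ep+O(\ep^3)$. Write $S$ as $x=\ep e^{-\alpha^0(\ep)}$, $y=e^{-\beta^0(\ep)}$. Choose the constant in $\Vb$ so that $\alpha_+$ has no linear term. For generic $\gamma$, Proposition~\ref{PLax} and \eqref{ident} give
\[
\alpha^0(\ep)=\alpha_+(k\ep),\qquad\beta^0(\ep)=\beta_+(k\ep),
\]
with some $k=k(\gamma)$. Here $k$ is the linear coefficient of $\beta^0$ divided by $b_+$. So $k$ and the two identities extend continuously to all real $\gamma$, and it remains to show $k\neq0$.

If $k=0$, then $S$ is the curve $x=\ep$, $y=1$. By Theorem~\ref{TTor}, each map $(x,y)\to(cx,y)$, $c\in\C^*$, comes from an automorphism of $Y_\gamma$. This acts on the anticanonical pencil by $\zeta\to c^{-1}\zeta+{\rm const}$ and permutes the singular members. A rational elliptic surface has finitely many singular fibres, and at least two. So every $c$ would be a root of unity, which is absurd.
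\end{proof}

We call \eqref{norm} the \emph{normalized chart}. Proposition~\ref{Phear} yields the Bloch curve of $A_-$ only without its parametrization. The next result, with $+$ and $-$ interchanged, makes up for this. Its proof uses the translations in the affine Weyl group, which give the Painlev\'e dynamics.

\begin{Proposition}\label{Pdual}
Let $\gamma,\gamma'\in\R^8$ satisfy $\|\gamma'\|=\|\gamma\|$, $\gamma'\in W\gamma+a_-Q$ and $\phi_+(\gamma';x)=\phi_+(\gamma;x)$. Then $\gamma'\in W\gamma+a_+Q$.
\end{Proposition}

\begin{proof}
We first show that for $g\in W\ltimes a_-Q$ and generic $\vartheta\in\R^8$ there is an isomorphism $\iota_g\colon X_{g\vartheta}\to X_\vartheta$ that respects the normalized charts, and whose action on the Picard lattices does not depend on $\vartheta$. It suffices to treat generators.

For $g\in W$, a change of marking gives an isomorphism that preserves $S$ and is the identity on $D$. The normalized charts can then differ only by a scaling of $x$. This scaling is trivial, because $b_+$ is nonzero and $W$-invariant. The remaining generator is the translation by $a_-(e_7-e_6)$, which takes $\gamma^{(7)}$ to $\gamma^{(6)}$. By \eqref{ident}, both surfaces are the surface $X$ of Section~\ref{S4}. Moreover,
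\[
e^{r\|\gamma^{(\mu)}\|^2/a_-}=e^{r\|\tilde\gamma\|^2/a_-+ra_-}\,\tilde u_\mu .
\]
So a single rescaling of $y$ turns the chart of Proposition~\ref{PLax} into the normalized chart for all $\mu$. This establishes the existence of $\iota_g$.

Now let $\gamma'=g\gamma$ and let generic $\vartheta$ tend to $\gamma$. Embed the family $X_\vartheta$ in a projective space. The curves $\iota_g(S)\subset X_\vartheta$ have a fixed degree, and the parameter $\ep'$ of \eqref{norm} for $g\vartheta$ identifies them with $\bP^1$. Their germs at $\ep'=0$ converge coefficientwise to the curve \eqref{norm} for $\gamma'$, read in the normalized chart of $X_\gamma$. By our assumptions, this limit is the germ of $S\subset X_\gamma$, reparametrized by the series $\ep(\ep')$ with $x_+(\gamma;\ep)=x_+(\gamma';\ep')$.

Take affine coordinates of the projective space near $S\cap D$. On $\iota_g(S)$ they are rational functions of $\ep'$ of bounded degree, so the Hankel matrices of their Taylor coefficients have bounded rank. This persists in the limit, and by Kronecker's criterion the limit series are rational. Since $\ep$ is a rational function on $S$, the series $\ep(\ep')$ is rational. Interchanging $\gamma$ and $\gamma'$ shows that its inverse is rational too. So it is a M\"obius transformation fixing $0$, and $1/\ep'$ is an affine function of $1/\ep$. Theorem~\ref{TTor} now applies to the isomorphism $\hat X_\gamma\to\hat X_{\gamma'}$ defined by the normalized charts.
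\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Tgen}}]
By Proposition~\ref{Phear}, $a'_+=a_+$ and the parametrized Bloch curves of $A_+$ coincide. After rescaling $y$, the charts of Theorem~\ref{Tgerm} give an isomorphism as in Theorem~\ref{TTor}. Hence $X_\gamma\cong X_{\gamma'}$ and $\gamma'\in W\gamma+a_+Q$. Next, the function
\begin{gather}\label{Theta}
e^{-r\|\gamma\|^2/a_+}\,\Theta(\gamma)=\sum_{\nu\in Q}e^{-r\|\gamma+a_+\nu\|^2/a_+}
\end{gather}
is positive and invariant under $W\ltimes a_+Q$. Since $b_+$ is the same for both operators, \eqref{b} gives $\Theta(\gamma')=\Theta(\gamma)$, and so $\|\gamma'\|=\|\gamma\|$. Finally, the series $\phi_-$ coincide. Proposition~\ref{Pdual} with $+$ and $-$ interchanged yields $\gamma'\in W\gamma+a_-Q$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Tmain}}]
The implication (i)$\Rightarrow$(ii) is (R2), and (ii)$\Rightarrow$(iii) holds because $E_{j,+}\to\infty$. Assume (iii). After even sign changes we have $\gamma,\gamma'\in\Pi_r$. Put $a_l=\max(a_+,a_-)$. By \eqref{rel}, $\gamma'=\tau\gamma+a_l\nu$ with $\tau\in W$ and $\nu\in Q$. Then $\|\nu\|<2a/a_l<2$, so $\nu$ is zero or a root. If $\nu$ is a root, the equality of the norms gives $\langle\tau\gamma,\nu\rangle=-a_l$. Thus $\gamma'$ is the reflection of $\tau\gamma$ in $\nu$. In both cases $\gamma'\in W\gamma$.
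\end{proof}

\section{Some further consequences}\label{S6}

The relation \eqref{rel} is exactly what the eigenvalue asymptotics can detect. More precisely, let $\gamma,\gamma'\in\R^8$ be arbitrary, and fix the constants in $\Vb$ so that $\alpha_+$ has no linear term. Then the two series $\cE$ in \eqref{asym} agree if and only if \eqref{rel} holds. Necessity follows from the proofs of Proposition~\ref{Phear} and Theorem~\ref{Tgen}. For sufficiency, the isomorphisms $\iota_g$ with $g\in W$ and continuity show that the Bloch curves are $W$-invariant. A translation of $\gamma$ by $a_+Q$ does not change $(X_\gamma,S)$, so by Theorem~\ref{Tgerm} it only rescales $x$ and $\ep$ in \eqref{Bloch}. When the norms are equal, \eqref{Theta} shows that $b_+$ is unchanged, so the rescaling is trivial. The same argument applies to $A_-$.

Outside the ball, \eqref{rel} can be weaker than $W$-equivalence. It holds for
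\[
\gamma=(a_+,a_-,\gamma_2,\dots,\gamma_7),\qquad \gamma'=(a_+,-a_-,\gamma_2,\dots,\gamma_7).
\]
If the entries of $\gamma$ are rationally independent, these vectors are not $W$-equivalent, since a single sign change does not preserve $Q$. A bound on $\|\gamma\|$ is therefore needed to recover the orbit from the series $\cE$.

Our arguments are formal along $D$, which is why they need no Diophantine condition. If $a_-/a_+$ is Diophantine, then so is the bundle $\cN$, and Arnol'd's theorem~\cite{Ar76} provides a holomorphic linear chart. By Lemma~\ref{LArn} and Theorem~\ref{Tgerm}, the series $\alpha_\pm$, $\beta_\pm$ and $\cE$ then converge.

Rational ratios $a_+/a_-$ and complex couplings are not covered by our results. In the first case $\cN$ has finite order and Lemma~\ref{LArn} does not apply. In the second case the theta function in \eqref{b} can vanish, and the conclusions can change. For instance, when the $u_\mu$ are $\pm1$, $\pm p^{-1/2}$, $\pm q^{-1/2}$, $\pm(pq)^{-1/2}$, we have $V=1$ and may take $\Vb=0$. The eigenfunctions $z^n+z^{-n}$ then have the eigenvalues $q^n+q^{-n}$, which do not depend on $a_+$.

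\end{document}
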